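\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\std}{\mathcal{N}}
\newcommand{\Wd}{\mathsf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bd}{\boldsymbol{\delta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{The Secrecy Capacity of MISO Wireless Information and Power Transfer at High Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $M$ antennas sends a confidential message to an information receiver while powering $K$ energy receivers, each of which may eavesdrop. The standard design uses a Gaussian information beam and Gaussian artificial noise. We decide when this design achieves the secrecy capacity, for almost every channel and every transmit power above a finite, channel-dependent threshold. It does so if and only if it uses at most one energy beam or a single eavesdropper determines its rate. This gives the exact secrecy capacity for $K\le3$ with any $M$, and for $M=2$ with any $K$. These ranges are sharp: whenever $K\ge4$ and $M\ge3$, non-Gaussian artificial noise is strictly better on a set of channels of positive measure. The results include the compound MISO wiretap channel without energy constraints, and require no degradedness or symmetry. Upper bounds that treat one eavesdropper at a time are in general not tight here. Our converse treats the eavesdroppers jointly, using a rate-distortion auxiliary variable and transport couplings.
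\end{abstract}

\section{Introduction}

In simultaneous wireless information and power transfer (SWIPT), energy receivers (ERs) must be close to the transmitter, so they are well placed to overhear a message meant for a distant information receiver (IR). Liu, Zhang and Chua \cite{LZC} proposed to let the energy beams double as Gaussian artificial noise (AN) \cite{GN}, and found the best such design for a multiple-input single-output (MISO) system. The corresponding design without energy constraints is studied in \cite{LM}.

These designs maximize an achievable rate. They leave open whether another code could do better. We answer this question for almost every channel at all sufficiently large powers. With at most three ERs, or with two transmit antennas, the rate of \cite{LZC} equals the secrecy capacity. The equality is exact at each such power. In every other configuration it fails on a set of channels of positive measure, and the optimal beamforming solution itself shows which case occurs.

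For one eavesdropper, the secrecy capacity was found by Khisti and Wornell \cite{KW}, and under an energy constraint by Banawan and Ulukus \cite{BU}. With several non-colluding eavesdroppers the model is a compound wiretap channel \cite{LKPS}, whose capacity is a long-standing open problem. In the Gaussian case it is known for degraded and for parallel channels \cite{LKPS,LPV}, and for certain uncertainty sets having a worst member \cite{SL,AKGE}. Khisti \cite{Khisti} bounded the secure degrees of freedom, using non-Gaussian aligned noise to serve several legitimate receivers. The converses behind these capacity results consider one eavesdropper at a time. Remark \ref{rem:pair} shows that such bounds are already too weak for $M=K=2$.

Several ideas below have precedents. Correlating the receivers' noises is the Sato-type argument used in \cite{KW}; we go further and re-couple the whole output of the IR. Transport inequalities were used in Gaussian converses in \cite{PW,BWO}. Our auxiliary variable was suggested by the pairwise-distance bound on mutual information in \cite{KT}. One step is a quantitative form of the Darmois--Skitovich characterization of the Gaussian law. Perturbations of Gaussian inputs were used for other networks in \cite{AZ}, and our genericity argument is a dimension count in the spirit of \cite{AHO}.

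Sections \ref{sec:model} and \ref{sec:problem} give the model and the main results. Section \ref{sec:structure} describes the optimal beamforming solution. Section \ref{sec:converse} proves the converse, and Section \ref{sec:better} constructs the better noise and completes the proofs. Longer arguments are in the Appendix.

{\it Notation}: Logarithms are natural, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\xi\|=(\E|\xi|^2)^{1/2}$. We write $\std=\CN(0,I)$. The symbols $N,N',N''$ denote fresh independent vectors with law $\std$. The quadratic Wasserstein distance is $\Wd$. We write $D(\xi|T\,\|\,\mu)$ and $\Wd^2(\xi|T,\mu)$ for the divergence and the squared distance from the conditional law of $\xi$ given $T$ to $\mu$, averaged over $T$. Here $\mu$ may depend on $T$. Finally, $\mmse(\xi|T)=\|\xi-\E[\xi|T]\|^2$.

\section{System Model}\label{sec:model}

Let $M\ge2$ and $K\ge1$. An input block $X=(x_1,\dots,x_n)\in\C^{M\times n}$ produces
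\[
Y=h^HX+N_0,\qquad Z_k=g_k^HX+N_k,\quad 1\le k\le K,
\]
at the IR and the ERs. The noises have law $\std$, as can be arranged by scaling the channels. We also write $g_0=h$ and $Z_0=Y$.

A fixed set $\cE\subseteq\{1,\dots,K\}$ of ERs, possibly empty, demands received powers $e_kP$, where $P$ is the transmit power and $e_k>0$. Thus $\frac1n\E[XX^H]$ must lie in
\[
\mathcal S_P=\{\Sigma\succeq0:\ \Tr\Sigma\le P,\ \ g_k^H\Sigma g_k\ge e_kP\ \text{ for }k\in\cE\}.
\]
Such an input is called \emph{feasible}. An \emph{instance} consists of the channels and the numbers $e_k$. It is \emph{admissible} if each pair $(h,g_k)$, $k\ge 1$, is linearly independent and some $\bar\Sigma\succeq0$ has $\Tr\bar\Sigma<1$ and $g_k^H\bar\Sigma g_k>e_k$ for all $k\in\cE$. ``Almost every'' refers to Lebesgue measure on admissible instances.

A stochastic encoder maps a uniform message $W$ to a feasible input. The secrecy capacity $C_P$ is the supremum of the rates at which the IR's error probability and $\frac1n\max_{k\ge1}I(W;Z_k)$ can both tend to zero. We use the standard achievability bound
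\begin{equation}\label{eq:ach}
C_P\ge I(U;Y)-\max_{k\ge1}I(U;Z_k),
\end{equation}
valid for every single-letter pair $(U,X)$ with $X$ feasible. See \cite{LKPS}, and \cite{SL} for continuous alphabets. Any slack needed in the constraints is obtained by sending noise of covariance $P\bar\Sigma$ for an arbitrarily small fraction of the time.

\section{Problem Formulation and Main Results}\label{sec:problem}

The design of \cite{LZC} sends a Gaussian symbol on a beam $v$ and adds independent Gaussian AN of covariance $Q$. The number of energy beams is $\rank Q$. For $0\le k\le K$ put
\[
b_k=g_k^Hv,\qquad \tau_k^2=1+g_k^HQg_k,\qquad \sigma_k^2=\tau_k^2+|b_k|^2,\qquad \gamma_k=|b_k|^2/\tau_k^2 .
\]
Let $\Gamma=\gamma_0$ and $\gamma=\max_{k\ge1}\gamma_k$. The design problem is
\[
\mathrm{(P1)}:\qquad R_P=\max\Big\{\log\frac{1+\Gamma}{1+\gamma}:\ Q\succeq0,\ \ vv^H+Q\in\mathcal S_P\Big\}.
\]
It is solved in \cite{LZC} by semidefinite programming and a line search. By \eqref{eq:ach}, $C_P\ge R_P$.

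We call ER $k$ \emph{critical} if $\gamma_k=\gamma$, and \emph{binding} if it is critical or its energy constraint holds with equality.

\begin{theorem}\label{thm:main}
For almost every instance there is a finite $P_0$ such that, for every $P\ge P_0$ and every optimal solution $(v,Q)$ of (P1),
\[
C_P=R_P\quad\Longleftrightarrow\quad \rank Q\le1\ \text{ or exactly one ER is critical}.
\]
Moreover, $\rank Q\le1$ whenever $M=2$ or at most three ERs are binding.
\end{theorem}

\begin{theorem}\label{thm:count}
Fix $M$, $K$ and $\cE$.
\begin{enumerate}
\item If $K\le3$ or $M=2$, then almost every instance has $C_P=R_P$ for all sufficiently large $P$.
\item If $K\ge4$ and $M\ge3$, then almost every instance in some nonempty open set has $C_P>R_P$ for all sufficiently large $P$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction on the power is needed. Take $\cE=\emptyset$, $h=(1,1)^T$, $g_1=(c,0)^T$ and $g_2=(0,c)^T$, with $P+c^{-2}\le1/4$. Then $\Gamma\le4\max_k|v_k|^2\le\gamma$, so $R_P=0$. Sending a random key from one antenna and then the encrypted message from the other achieves $\frac12\log(1+P)$.
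\end{remark}

\section{Structure of the Optimal Solution to (P1)}\label{sec:structure}

Let $(v,Q)$ be optimal, let $\Sigma=vv^H+Q$, and let $\cA$ be the set of critical ERs. We choose the phase of $v$ so that $b_0\ge0$. Sums over $k$ run over the ERs.

Moving in the direction $(-v/2,\,P\bar\Sigma-Q)$ keeps $Q\succeq0$ and strictly relaxes every tight power or energy constraint. Hence Karush--Kuhn--Tucker multipliers exist. They are $\theta\ge0$, numbers $\alpha_k\ge0$ vanishing outside $\cE$, and a probability vector $(\lambda_k)$ supported on $\cA$. With
\[
\Psi=\frac1P\Big(\theta I-\sum_k\alpha_kg_kg_k^H\Big),\quad
B_0=\frac{hh^H}{\sigma_0^2}-\sum_k\lambda_k\frac{g_kg_k^H}{\sigma_k^2}-\Psi,\quad
B=\frac{hh^H}{\tau_0^2}-\sum_k\lambda_k\frac{g_kg_k^H}{\tau_k^2}-B_0,
\]
they satisfy
\begin{equation}\label{eq:kkt}
B_0v=0,\qquad B\succeq0,\qquad BQ=0 .
\end{equation}
Complementary slackness gives $\Tr(\Psi\Sigma')\le\Tr(\Psi\Sigma)=\theta-\sum_{k\in\cE}\alpha_ke_k$ for all $\Sigma'\in\mathcal S_P$. Expanding $Q^{1/2}Bv=0$ gives
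\begin{equation}\label{eq:delta}
\bd_0=\sum_k\lambda_k\bd_k,\qquad\text{where}\quad \bd_k=\frac{b_k}{\tau_k^2}Q^{1/2}g_k,\quad |\bd_k|^2=\gamma_k(1-\tau_k^{-2}).
\end{equation}
We can also write
\begin{equation}\label{eq:F}
B=(\tau_0^{-2}-\sigma_0^{-2})hh^H+\frac FP,\qquad F=\theta I-\sum_k(\alpha_k+\beta_k)g_kg_k^H,\qquad \beta_k=\frac{P\lambda_k\gamma}{\sigma_k^2}.
\end{equation}

For $u,z\in\C^n$, let $\imath_k(u,z)$ be the logarithm of the ratio of the densities of $\CN(b_ku,\tau_k^2I)$ and $\CN(0,\sigma_k^2I)$ at $z$.

\begin{lemma}\label{lem:lag}
If $X$ is feasible, $\|u\|<\infty$, and $(X,u)$ is independent of the channel noises, then
\[
\E\Big[\imath_0(u,Y)-\sum_k\lambda_k\imath_k(u,Z_k)\Big]\le nR_P-\sum_{i=1}^n\E\,(x_i-vu_i)^HB(x_i-vu_i).
\]
\end{lemma}
\begin{IEEEproof}
After averaging over the noises, one symbol contributes
\[
c+x^H(B_0+\Psi)x-(x-vu)^H(B+B_0)(x-vu)=c+x^H\Psi x-(x-vu)^HB(x-vu),
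\]
where $c$ is a constant and we used $B_0v=0$. For the Gaussian design this has mean $R_P$, so $c=R_P-\Tr(\Psi\Sigma)$. Feasibility of $X$ now gives the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:bounds}
For an admissible instance, as $P\to\infty$, both $\Gamma$ and $b_0^2$ are of order $P$, and $h^HQh=O(\gamma/P)$. The quantities $\gamma,\theta,\alpha_k,\beta_k$ are bounded.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:bounds}.
\end{IEEEproof}

\begin{lemma}\label{lem:generic}
For almost every instance, every sequence of powers $P\to\infty$, with optimal solutions and multipliers, has a subsequence on which the following hold for some $\kappa>0$.
\begin{enumerate}
\item The set $\cA$ and $r=\rank Q$ are constant, $\gamma>0$, and $\lambda_k\ge\kappa$ for $k\in\cA$.
\item There is a subspace $\mathcal V\subseteq h^\perp$ with $\C^M=\mathrm{span}(v)\oplus\mathrm{range}(Q)\oplus\mathcal V$ and $x^HFx\ge\kappa|x|^2$ on $\mathcal V$.
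\item If $r\ge1$, then $|\bd_j|\ge\kappa\sqrt\gamma$ and $|\bd_j-\bd_k|\ge\kappa\sqrt\gamma$ for distinct $j,k\in\cA$.
\item If $r\ge2$ and $|\cA|\ge2$, then $\bd_0$ and $\bd_k$ are linearly independent for each $k\in\cA$.
\item If $r\ge2$, then $M\ge3$ and at least four ERs are binding.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:generic}.
\end{IEEEproof}

We call such a subsequence \emph{regular}.

\section{When the Solution to (P1) Achieves Capacity}\label{sec:converse}

We use the following facts, also in their conditional forms.
\begin{itemize}
\item[(G1)] $\Wd^2(\mu,\CN(m,\Lambda))\le\lambda_{\max}(\Lambda)\,D(\mu\|\CN(m,\Lambda))$ \cite{Tal}. In particular, $\|\E[G|\Xi]\|^2\le I(G;\Xi)$ if $G\sim\std$.
\item[(G2)] $D(\sqrt s\,\xi+\sqrt{1-s}\,N\,\|\,\std)\le sD(\xi\|\std)$ for $0\le s\le1$, by the entropy power inequality \cite{DCT}.
\item[(G3)] $I(\xi;\xi+\sqrt\nu N)\ge\mmse(\xi|\xi+\sqrt\nu N)/\nu$, by the I-MMSE formula \cite{GSV}.
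\item[(G4)] $D(\mu\|\CN(m',\Lambda))^{1/2}\le D(\mu\|\CN(m,\Lambda))^{1/2}+|\Lambda^{-1/2}(m-m')|$.
\end{itemize}
The last follows from $D(\mu\|\CN(m,\Lambda))=D(\mu\|\CN(\bar m,\Lambda))+|\Lambda^{-1/2}(\bar m-m)|^2$, where $\bar m$ is the mean of $\mu$.

By Fano's inequality, $C_P=R_P$ follows once we show that every code of every length satisfies
\begin{equation}\label{eq:goal}
I(W;Y)-\sum_k\lambda_kI(W;Z_k)\le nR_P .
\end{equation}

\subsection{A Coupling Identity and the Case of One Critical ER}

Assume $R_P>0$, that is, $\Gamma>\gamma$. For $k\in\cA$ let $q_k$ be the Gaussian reference law of $(u,y,z)$ given by
\[
u\sim\std,\qquad y=b_0u+\tau_0N,\qquad z=(b_k/b_0)y+\tau_k\sqrt{1-\gamma/\Gamma}\,N'.
\]
The pairs $(u,y)$ and $(u,z)$ are distributed as in the Gaussian design, and $u-y-z$ is a Markov chain. With $\phi_k=\bar b_k\tau_0^2/(b_0\tau_k^2)$, the conditional law of $y$ is
\begin{equation}\label{eq:ref}
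q_k(\cdot|u,z)=\CN\big(b_0u+\phi_k(z-b_ku),\ \tau_0^2(1-\gamma/\Gamma)I\big).
\end{equation}

Now let $T$ be a random variable that determines a vector $u$ with $\|u\|<\infty$. Let $Y_k$ be any variable such that $(T,Y_k)$ has the law of $(T,Y)$. Put
\[
L_k=D\big(Y_k|T,Z_k\,\|\,q_k(\cdot|u,Z_k)\big),\qquad D_k=D\big(Y_k|Z_k\,\|\,q_k(\cdot|Z_k)\big).
\]
By Bayes' rule and the Markov property, $\log[q_k(y|u,z)/q_k(y|z)]=\imath_0(u,y)-\imath_k(u,z)$. Hence, whenever $L_k<\infty$,
\begin{equation}\label{eq:id}
I(T;Y_k|Z_k)=\E[\imath_0(u,Y)-\imath_k(u,Z_k)]+L_k-D_k .
\end{equation}

The first case is essentially the single-eavesdropper converse of \cite{KW,BU}. We include the proof because there are several energy constraints.

\begin{proposition}\label{prop:one}
If $R_P>0$ and exactly one ER is critical, then $C_P=R_P$.
\end{proposition}
\begin{IEEEproof}
Let $\cA=\{1\}$. By \eqref{eq:delta}, $Q^{1/2}h=\bar\phi_1Q^{1/2}g_1$. Therefore
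$1-|\phi_1|^2=\tau_0^2-|\phi_1|^2\tau_1^2=\tau_0^2(1-\gamma/\Gamma)>0$.
Take $T=(W,X)$ and
\[
Y_1=h^HX+\phi_1N_1+\sqrt{1-|\phi_1|^2}\,N,\qquad u=\frac{(h^H-\phi_1g_1^H)X}{b_0-\phi_1b_1}.
\]
The denominator equals $b_0(1-\gamma/\Gamma)>0$. Then $L_1=0$ by \eqref{eq:ref}. Since $I(W;Y)-I(W;Z_1)\le I(T;Y_1|Z_1)$, identity \eqref{eq:id} and Lemma \ref{lem:lag} give \eqref{eq:goal}.
\end{IEEEproof}

\subsection{The Case of at Most One Energy Beam}

\begin{proposition}\label{prop:conv}
Along a regular sequence with $r\le1$, we have $C_P=R_P$ for all sufficiently large $P$.
\end{proposition}

By Proposition \ref{prop:one} we may assume $1,2\in\cA$. In this subsection and its appendices, $O(\cdot)$ and $o(\cdot)$ refer to $P\to\infty$ and are \emph{uniform in the block length and the code}.

Write $Q=ww^H$ and $\delta_k=\bar b_kg_k^Hw/\tau_k^2$. These scalars have the same norms and mutual distances as the vectors $\bd_k$. Decompose the input of an arbitrary code as
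\[
X=vU+wA+X^\circ ,
\]
where $U,A\in\C^n$ are row vectors and the columns of $X^\circ$ lie in $\mathcal V$. If $w=0$, let $A\sim\std$ be independent of everything else. Put $p=\|X^\circ\|^2/P$, $V=b_0U$ and $a=h^Hw/\sqrt\gamma$. By Lemma \ref{lem:bounds},
\begin{equation}\label{eq:Y}
Y=V+a\sqrt\gamma A+N_0,\qquad |a|^2=O(1/P).
\end{equation}
For $k\in\cA$, \eqref{eq:F} and $\lambda_k\ge\kappa$ give $\gamma/\tau_k^2=O(1/P)$. The rescaled output $\hat Z_k=\bar b_kZ_k/\tau_k^2$ therefore satisfies
\begin{equation}\label{eq:Z}
\hat Z_k=\gamma U+\delta_kA+\hat N_k+\zeta_k,\qquad \|\zeta_k\|^2=O(p),
\end{equation}
where $\zeta_k$ is the contribution of $X^\circ$ and the noise $\hat N_k$ has variance $\gamma-|\delta_k|^2=\gamma/\tau_k^2=O(1/P)$.

Fix $\epsilon=1/30$. Choose a conditional law of $\hat V\in\C^n$ given $(V,W)$ that minimizes
\begin{equation}\label{eq:rd}
I(V;\hat V|W)+\epsilon\|V-\hat V\|^2 .
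\end{equation}
A minimizer exists, because a minimizing sequence is tight and both terms are weakly lower semicontinuous. Generate $\hat V$ from $(V,W)$ alone, and set
\[
T=(W,\hat V),\qquad u=\hat V/b_0,\qquad d=\|V-\hat V\|^2,\qquad
\eta=\Wd^2\big(\sqrt\gamma A+N\,|\,T,\ \CN(0,(1+\gamma)I)\big).
\]
Thus $\eta$ measures how far the code's AN is from being Gaussian and independent of $T$. It is finite, and it is zero if $w=0$. An optimal coupling gives
\begin{equation}\label{eq:G}
\sqrt\gamma A+N_A=\sqrt{1+\gamma}\,G+\rho,\qquad \|\rho\|^2=\eta .
\end{equation}
Here $N_A\sim\std$ is fresh noise, and $G\sim\std$ is generated from $(T,\sqrt\gamma A+N_A)$ and is independent of $T$.

The proof rests on four estimates. The first says that the IR can almost recover $T$. The second and third bound the cost $L_k$ of a suitable coupling. The fourth says that two different eavesdroppers together detect any non-Gaussianity of the AN.

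\begin{lemma}\label{lem:dec}
The quantity $\ell=I(V;\hat V|Y,W)$ satisfies $\ell\le5\epsilon^2d+o(1)(d+\eta)$.
\end{lemma}

\begin{lemma}\label{lem:L0}
The quantity $L_0=D(Y|T\,\|\,\CN(\hat V,\tau_0^2I))$ satisfies $L_0\le(1-\epsilon/3)d+o(1)(d+\eta)$.
\end{lemma}

\begin{lemma}\label{lem:couple}
For each $k\in\cA$, the variable $Y_k$ can be chosen so that $L_k\le L_0+o(1)(d+p+\eta)$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
For these choices, with $J_k=I(T;Z_k|Y_k)$, we have $\eta=O(d+p+D_1+D_2+J_1)$.
\end{lemma}

The lemmas are proved in Appendices \ref{app:dec}--\ref{app:rigid}.

\begin{IEEEproof}[Proof of Proposition \ref{prop:conv}]
We have $I(\hat V;Z_k|W)\le I(\hat V;V|W)=I(\hat V;Y|W)+\ell$. Hence
\[
I(W;Y)-I(W;Z_k)\le I(T;Y)-I(T;Z_k)+\ell=I(T;Y_k|Z_k)-J_k+\ell .
\]
Since $Bw=0$, the quadratic form in Lemma \ref{lem:lag} may be evaluated on $(v/b_0)(V-\hat V)+X^\circ$. Here $h^HX^\circ=0$, and $v/b_0$ and $F$ are bounded. By \eqref{eq:F} and property 2 of Lemma \ref{lem:generic}, the subtracted sum is at least $(1-o(1))d+\kappa p/2$.

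Combine this with \eqref{eq:id} and Lemmas \ref{lem:dec}--\ref{lem:couple}. As $\epsilon/3-5\epsilon^2=1/180$, we get
\[
I(W;Y)-\sum_k\lambda_kI(W;Z_k)-nR_P\le-\frac d{180}-\frac{\kappa p}2-\kappa\sum_{k\in\cA}(D_k+J_k)+o(1)(d+p+\eta).
\]
By Lemma \ref{lem:rigid}, the negative terms absorb the last term once $P$ exceeds a threshold that does not depend on the code. This proves \eqref{eq:goal}.
\end{IEEEproof}

\begin{remark}\label{rem:pair}
Suppose that $r=1$ and $\cA=\{1,2\}$ on a regular sequence. Then $\delta_0$ differs from both $\delta_1$ and $\delta_2$. Replacing $(v,w)$ by $(v+tw,\,w-\bar tv)/\sqrt{1+|t|^2}$ preserves $\Sigma$ and changes the rate against ER $k$ by $2\,\mathrm{Re}\,[t(\delta_0-\delta_k)]+O(|t|^2)$. So every single ER permits a rate above $R_P$, even at the common covariance $\Sigma$. The usual max-min upper bound is therefore strictly larger than $C_P$.

For $M=K=2$ and $\cE=\emptyset$ this happens for almost every channel at high power. Indeed, $Q=0$ would make $\gamma$ of order $P$. A single critical ER would have $\delta_k=\delta_0$, and substitution in \eqref{eq:kkt} would then give $x^H\Psi x=0$ for $x=\delta_0v+w\ne0$. But $\Psi=\theta I/P$, and $\theta>0$ by Appendix \ref{app:generic}.
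\end{remark}

\section{When Non-Gaussian Artificial Noise Is Better}\label{sec:better}

With two or more energy beams, the AN can look exactly Gaussian to every critical ER and non-Gaussian to the IR. Non-Gaussian noise harms the IR less.

\begin{proposition}\label{prop:better}
Let $(v,Q)$ be optimal and $R_P>0$. If $Q^{1/2}h$ is not a multiple of $Q^{1/2}g_k$ for any $k\in\cA$, then $C_P>R_P$.
\end{proposition}
\begin{IEEEproof}
Put $c_k=Q^{1/2}g_k$. For $k\in\cA$ choose $f_k\in\C^M$ with $c_k^Hf_k=0$ and $c_0^Hf_k=1$. Let $\psi$ be a smooth, compactly supported probability density on $\C^M$. Add
\[
t\prod_{k\in\cA}\partial_{f_k}^3\psi
\]
to the density of $\std$, where $\partial_f$ is the real directional derivative. For small $t>0$ the result is a probability density. Let $A$ have this density. Integration by parts shows the following.
\begin{itemize}
\item All moments of order below $3|\cA|$ are unchanged.
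\item For $k\in\cA$, the law of $c_k^HA$ is unchanged.
\item The moment of $\mathrm{Re}\,c_0^HA$ of order $3|\cA|$ changes.
\end{itemize}

Send $X=vU+Q^{1/2}A$, with $U\sim\CN(0,1)$ independent of $A$. This input is feasible. With $\Delta_k=D((c_k^HA+N_k)/\tau_k\,\|\,\std)$,
\[
I(U;Z_k)=\log(1+\gamma_k)+\Delta_k-D(Z_k/\sigma_k\,\|\,\std),\qquad 0\le k\le K .
\]
For a critical ER this equals $\log(1+\gamma)$. For every other ER it is smaller when $t$ is small, since $\Delta_k\le D(A\|\std)\to0$. For the IR we have $\Delta_0>0$, and the subtracted term is at most $\Delta_0/(1+\Gamma)$ by (G2). Thus $I(U;Y)>\log(1+\Gamma)$, and \eqref{eq:ach} gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Take an instance covered by Lemma \ref{lem:generic}. If the theorem failed for it, the theorem would fail at every term of some regular sequence. If $r\le1$ or $|\cA|=1$, Propositions \ref{prop:conv} and \ref{prop:one} give $C_P=R_P$ for large $P$. Otherwise property 4 and Proposition \ref{prop:better} give $C_P>R_P$. The last assertion is property 5.
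\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:count}]
Part 1 is immediate from Theorem \ref{thm:main}.

For part 2 we may use a power constraint $\Tr(\Omega\Sigma)\le P$ with a fixed $\Omega\succ0$, since a change of basis turns it into a trace constraint. First let $M=3$ and $K=4$. Take $h=(1,0,0)^T$ and $g_k=(1,\pi_k^T)^T$, where the $\pi_k^T$ are $(1,0)$, $(0,1)$, $(1,1)/\sqrt2$ and $(1,\mathrm i)/\sqrt2$. The vectors $f_k=h-g_k/2$ span $\C^3$. Put $\Omega=\frac12\sum_kf_kf_k^H$, so that $\Tr\Omega=1$, and define
\[
s_k(S)=\min_{c\in\C}(h-cg_k)^HS(h-cg_k).
\]

We claim that $S=I$ is the only $S\succeq0$ with $\Tr(\Omega S)\le1$ and $s_k(S)\ge1/2$ for all $k$. These conditions force $f_k^HSf_k=1/2$, with $c=1/2$ a minimizer, so $g_k^HSf_k=0$. The identity satisfies the same equations. Hence $S'=S-I$ has $f_k^HS'f_k=h^HS'f_k=0$ for all $k$. This gives $S'h=0$. It then gives $S'=0$, because the matrices $\pi_k\pi_k^H$ span the Hermitian $2\times2$ matrices.

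For larger $M$, pad the channels with zeros and extend $\Omega$ by an identity block. The claim then holds for the upper left $3\times3$ block of $S$. For larger $K$, repeat $g_4$.

Consider any sequence of instances tending to this one, with $e_k\to0$ and $P\to\infty$. Use $\Sigma=P\,\mathrm{diag}(I_3,0)$, $v=\Sigma h/(h^H\Sigma h)^{1/2}$ and $Q=\Sigma-vv^H$. This gives $\liminf\exp(R_P)/P\ge1/2$. Optimal solutions therefore have $h^HQh=O(1)$, and for every fixed $c$ they satisfy
\[
\exp(R_P)-1\le\frac{b_0^2}{1+\gamma_k}\le|b_0-\bar cb_k|^2+|c|^2\tau_k^2=(h-cg_k)^H\Sigma(h-cg_k)+O(\sqrt P).
\]
So every limit point of $\Sigma/P$ has upper left block $I_3$.

It follows that for nearby channels, small demands and large $P$, every optimal solution has $\rank Q\ge2$ and no tight energy constraint. By Theorem \ref{thm:main}, almost every such instance has at least four critical ERs at high power, and hence $C_P>R_P$.
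\end{IEEEproof}

\section{Conclusion}

For almost every channel at high power, Gaussian information and energy beamforming achieves the secrecy capacity with up to three eavesdropping ERs, or with two transmit antennas. For larger systems, the number of energy beams and the number of critical ERs decide whether it does. Our threshold depends on the instance and is not explicit. We do not determine the capacity below it, or in the cases where non-Gaussian AN is better.

\appendices

\section{Proof of Lemma \ref{lem:bounds}}\label{app:bounds}

For small $c>0$ the matrix $\Sigma'=P(\bar\Sigma+cI)$ is feasible. Take $v=\Sigma'h/(h^H\Sigma'h)^{1/2}$ and $Q=\Sigma'-vv^H$. Then $Q/P$ is a fixed matrix whose kernel is spanned by $h$. So $\Gamma$ is of order $P$ and $\gamma=O(1)$, which gives $R_P\ge\log P-O(1)$.

At an optimum, $\Gamma\le|h|^2P/\tau_0^2$. It follows that $\gamma$ and $\tau_0$ are bounded and that $\Gamma$ and $b_0^2$ are of order $P$. By \eqref{eq:delta}, $\Gamma(1-\tau_0^{-2})\le\gamma$, so $h^HQh=O(\gamma/P)$.

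From \eqref{eq:kkt} we get $v^H\Psi v\le1$ and $\Tr(\Psi Q)\le1$. Next write any $x$ as $vu+x'$ with $u=h^Hx/b_0$, so that $h^Hx'=0$. By \eqref{eq:kkt} and the Cauchy--Schwarz inequality,
\[
x^H\Psi x=\frac{|b_0u|^2}{\sigma_0^2}+\sum_k\lambda_k\Big(\frac{|g_k^Hx'|^2}{\tau_k^2}-\frac{|b_ku+g_k^Hx'|^2}{\sigma_k^2}\Big)+x'^HBx'\ge-\frac{|u|^2}{1+\Gamma}.
\]
Thus $\Psi\succeq-O(P^{-2})I$, and
\[
\theta(1-\Tr\bar\Sigma)+\sum_{k\in\cE}\alpha_k(g_k^H\bar\Sigma g_k-e_k)=\Tr(\Psi\Sigma)-P\Tr(\Psi\bar\Sigma)\le2+o(1).
\]
This bounds $\theta$ and the $\alpha_k$. Finally, $F$ is positive semidefinite on $h^\perp$, and each $g_k$ has a nonzero projection on $h^\perp$. This bounds the $\beta_k$.

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}

We pass to subsequences so that all bounded quantities converge, and use the same symbols for their limits. Let $\Pi$ be the projection on $h^\perp$, and put
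\[
\pi_k=\Pi g_k,\qquad \hat v=v/\sqrt P,\qquad z_k=\sqrt P\lambda_kb_k/\sigma_k^2 .
\]
Then $|z_k|^2\le\beta_k$. In the limit $h^H\hat v>0$, and \eqref{eq:kkt} gives, with $\Omega=I$,
\begin{equation}\label{eq:lim}
\Big(\theta\Omega-\sum_k\alpha_kg_kg_k^H\Big)\hat v=\frac h{h^H\hat v}-\sum_kz_kg_k,\qquad
B':=\Pi\Big(\theta\Omega-\sum_k(\alpha_k+\beta_k)g_kg_k^H\Big)\Pi\succeq0 .
\end{equation}
The limit $\theta$ is positive. Otherwise the second relation would force all $\alpha_k,\beta_k,z_k$ to vanish, contradicting the first. Note also that $\Pi FQ=0$ at every power.

\emph{Step 1: the scale of $Q$.} Let $m=1+\Tr Q$. We show that, for almost every instance, $P\gamma/m$ cannot tend to zero. If it does, then $\gamma\to0$, so $g_k^H\hat v=0$ in the limit for all $k\ge1$. Also $\beta_k\tau_k^2/m\le P\gamma/m\to0$. Let $\mathcal J=\{k\ge1:\tau_k^2/m\to0\}$. Outside $\mathcal J$ the limits $\beta_k$ and $z_k$ vanish.

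By \eqref{eq:lim}, $\hat v$ is then a nonzero multiple of the projection of $h$ on $\{g_k:k\in\mathcal J\}^\perp$. For almost every channel, such a projection, if nonzero, is not orthogonal to any $g_k$ with $k\notin\mathcal J$. So $\mathcal J$ contains all ERs. Then $m\to\infty$, and $Q_\infty=\lim Q/m$ has trace one and annihilates $h$ and all $g_k$. This gives $0=\Tr(\Pi FQ_\infty)=\theta$, a contradiction.

\emph{Step 2: the limiting system.} We may now assume $\gamma>0$ along the sequence and define the bounded quantities
\[
\omega=\frac1{P\gamma},\qquad \hat Q=\frac Q{P\gamma},\qquad y_k=\frac{b_k}{\gamma\sqrt P},\qquad t_k=\omega+g_k^H\hat Qg_k .
\]
At each power they satisfy
\begin{equation}\label{eq:scaled}
|y_k|^2=\frac{\gamma_k}\gamma t_k,\qquad \lambda_k=(1+\gamma)\beta_kt_k,\qquad z_k=\beta_ky_k,\qquad \frac{\bd_k}{\sqrt\gamma}=\frac{y_k}{t_k}\hat Q^{1/2}g_k .
\end{equation}
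In the limit, $\hat Q$ and $B'$ are positive semidefinite operators on $h^\perp$, and $t_k=\omega+\pi_k^H\hat Q\pi_k$. Besides \eqref{eq:lim} with $z_k=\beta_ky_k$, we have
\begin{gather}
\gamma\omega=0,\qquad B'\hat Q=0,\qquad |y_k|^2\le t_k,\qquad \beta_k(t_k-|y_k|^2)=0,\label{eq:c1}\\
\alpha_k\big(\gamma^2|y_k|^2+\gamma\pi_k^H\hat Q\pi_k-e_k\big)=0\quad(k\in\cE),\qquad (1+\gamma)\sum_k\beta_kt_k=1,\label{eq:c2}\\
g_k^H\hat v=\gamma y_k,\qquad \Tr\big(\Omega(\hat v\hat v^H+\gamma\hat Q)\big)=1.\label{eq:c3}
\end{gather}
Call a solution \emph{degenerate} if one of the following holds, where $j\ne k$.
\begin{itemize}
\item[(a)] $\hat Q-B'$ is singular on $h^\perp$.
\item[(b)] $\beta_k=0$ and $|y_k|^2=t_k$, or else $\beta_k>0$ and $t_k=0$.
\item[(c)] $\hat Q\ne0$ and $\hat Q\pi_k=0$.
\item[(d)] $\beta_j,\beta_k,t_j,t_k>0$ and $y_j\hat Q\pi_j/t_j=y_k\hat Q\pi_k/t_k\ne0$.
\item[(e)] $\rank\hat Q\ge2$, $\beta_j,\beta_k>0$, and $\sum_i\beta_iy_i\hat Q\pi_i$ is a multiple of $\hat Q\pi_j$.
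\end{itemize}

\emph{Step 3: degenerate solutions are exceptional.} Allow any $\Omega\succ0$ in the system. The space of pairs (instance, $\Omega$) has real dimension $n_0=2M(K+1)+|\cE|+M^2$. We describe a solution by the following data, subject to \eqref{eq:c1} and \eqref{eq:c2}.
\begin{itemize}
\item $h$ and $\hat v$, with $h^H\hat v>0$: dimension $4M-1$.
\item The Hermitian operator $\hat Q-B'$, whose positive and negative parts are $\hat Q$ and $B'$: dimension $(M-1)^2$.
\item $(\gamma,\omega)$: dimension $1$.
\item For each ER, $(\pi_k,y_k,\beta_k)$: dimension at most $2M$, since either $\beta_k=0$ or $|y_k|$ is determined.
\item For each $k\in\cE$, $(e_k,\alpha_k)$: dimension $1$.
\end{itemize}
The normalization in \eqref{eq:c2} fixes the common scale of the $\beta_k$ and removes one dimension. The total is at most $n_0$.

These data determine the $g_k$ by \eqref{eq:c3}, then $\theta\Omega$ by \eqref{eq:lim}, and then $\Omega$ by \eqref{eq:c3}. Here we use $\C^M=h^\perp\oplus\mathrm{span}(\hat v)$.

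Each of (a)--(e) is invariant under scaling the $\beta_k$ and removes at least one further dimension. This is clear for (a)--(c). Condition (d) fixes the phase of $y_k$. Under (e), either $\hat Q\pi_k$ is a multiple of $\hat Q\pi_j$, which confines $\pi_k$ to a proper subspace, or $\beta_ky_k$ is determined by the other data.

Semialgebraic maps do not increase dimension \cite{BCR}. Hence the pairs (instance, $\Omega$) with a degenerate solution form a null set. By Fubini's theorem its section at some $\Omega=LL^H$ is null. The substitutions $g_k\mapsto Lg_k$ for $0\le k\le K$, $\hat v\mapsto L^{-H}\hat v$ and $\hat Q\mapsto L^{-H}\hat QL^{-1}$ carry degenerate solutions for $I$ to degenerate solutions for $LL^H$. So the section at $\Omega=I$ is null too.

\emph{Step 4: the five properties.} Assume that the limit is not degenerate. By (b) and \eqref{eq:scaled}, the critical ERs are eventually those with limit $\beta_k>0$, and their $\lambda_k$ have positive limits. Let $r=\rank\hat Q$ and $\mathcal V=\mathrm{range}(B')$. By (a), $\dim\mathcal V=M-1-r$, and $F$ is uniformly positive definite on $\mathcal V$ for large $P$.

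By \eqref{eq:F}, $B$ is then positive definite on $\mathcal V\oplus\mathrm{span}(h)$ for large $P$, so $\rank Q\le r$. Convergence to $\hat Q$ gives $\rank Q=r$ and convergence of the ranges. This proves properties 1 and 2. Properties 3 and 4 follow from \eqref{eq:delta}, \eqref{eq:scaled} and the exclusion of (c)--(e).

Finally let $r\ge2$, so that $M\ge3$. Restrict attention to the ERs with limit $\alpha_k+\beta_k>0$, which are eventually binding. The nullity $r$ of $B'$ on $h^\perp$ equals the nullity of
\[
\theta\,\mathrm{diag}\big((\alpha_k+\beta_k)^{-1}\big)-(\pi_j^H\pi_k)_{j,k}.
\]
With fewer than two indices this is impossible. With two, it forces $\pi_j^H\pi_k=0$. With three, the matrix is Hermitian of rank at most one, so $(\pi_i^H\pi_j)(\pi_j^H\pi_k)(\pi_k^H\pi_i)$ is real. Both are null events when $M\ge3$. This proves property 5.

\section{Proof of Lemma \ref{lem:dec}}\label{app:dec}

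Let $\Xi-(V,W)-\hat V$ be a Markov chain. Draw $V_\Xi$ independently from the conditional law of $\hat V$ given $(\Xi,W)$. Then
\[
I(V;V_\Xi|W)=I(\Xi;V_\Xi|W)-I(\Xi;V_\Xi|V,W),\qquad I(\Xi;V_\Xi|W)=I(V;\hat V|W)-I(V;\hat V|\Xi,W).
\]
Since $V_\Xi$ is a competitor in \eqref{eq:rd},
\begin{equation}\label{eq:replica}
I(V;\hat V|\Xi,W)+I(\Xi;V_\Xi|V,W)\le\epsilon\big(\|V-V_\Xi\|^2-d\big).
\end{equation}
Take $\Xi=Y$, and write $V'=V_Y$, $d'=\|V-V'\|^2$ and $j=I(Y;V'|V,W)$. Then $\ell+j\le\epsilon(d'-d)$. In particular $d\le d'$, so $\|V'-\hat V\|\le2\sqrt{d'}$.

Expanding $\|Y-V'\|^2=\|Y-\hat V\|^2$ by \eqref{eq:Y} gives
\begin{equation}\label{eq:dd}
d'-d=2\,\mathrm{Re}\,\E\langle N_0+a\sqrt\gamma A,\ V'-\hat V\rangle .
\end{equation}
The noise $N_0$ is independent of $(V,T)$, and $I(N_0;V,V',W)\le j$. By (G1),
\[
2|\E\langle N_0,V'-\hat V\rangle|=2|\E\langle N_0,V'-V\rangle|\le2\sqrt{jd'}\le\tfrac12(d'-d)+2\epsilon d' .
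\]

For the term containing $A$, apply \eqref{eq:replica} with $\Xi=V'$. The corresponding copy $V''$ satisfies $\|V'-V''\|=\|V'-\hat V\|$, so $\|V-V''\|\le3\sqrt{d'}$. Therefore
\[
I(G;V'|T)\le I(Y;V'|W)-I(\hat V;V'|W)\le I(V;\hat V|W)-I(\hat V;V'|W)=I(V;\hat V|V',W)\le9\epsilon d'\le d'.
\]
The first inequality holds because $V'$ is generated from $(Y,W)$ alone. By \eqref{eq:G} and (G1),
\[
\|\E[\sqrt\gamma A\,|\,T,V']\|\le\sqrt{(1+\gamma)d'}+\sqrt\eta .
\]
As $V'-\hat V$ is a function of $(T,V')$ and $a\to0$, this term contributes $o(1)(d'+\eta)$ to \eqref{eq:dd}.

We conclude that $d'-d\le4\epsilon d'+o(1)(d'+\eta)$. Hence $d'-d\le5\epsilon d+o(1)(d+\eta)$, and the lemma follows from $\ell\le\epsilon(d'-d)$.

\section{Proof of Lemma \ref{lem:L0}}\label{app:L0}

Only the law of $(T,Y)$ matters. We may therefore represent $N_0$ as $aN_A+a\sqrt{1+\gamma}\,N+\sqrt\nu N'$, where $\nu=1-|a|^2(2+\gamma)\to1$. By \eqref{eq:Y} and \eqref{eq:G},
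\[
Y-\hat V=a\sqrt{1+\gamma}\,H+\Xi,\qquad H=G+N,\qquad \Xi=\Delta+\sqrt\nu N',\qquad \Delta=V-\hat V+a\rho .
\]
Here $H\sim\CN(0,2I)$ is independent of $T$, and $2|a|^2(1+\gamma)+\nu=\tau_0^2$. Data processing gives
\[
L_0\le D\big(\Xi|T,H\,\|\,\CN(0,\nu I)\big)=\|\Delta\|^2/\nu-I(\Delta;\Xi|T,H).
\]
Let $I_0=I(\Delta;\Xi|T)$. By (G2), $I(H;\Xi|T)\le\frac12I(G;\Xi|T)\le I_0/2$. Hence
\[
I(\Delta;\Xi|T,H)=I_0-I(H;\Xi|T)\ge I_0/2 .
\]

It remains to bound $I_0$ from below. Let $m=\mmse(V|\Xi,T)$. Using $\E[V|\Xi,T]$ as a competitor in \eqref{eq:rd} gives $I_0\ge I(V;\Xi|T)\ge\epsilon(d-m)$. By (G3), $I_0\ge\mmse(\Delta|\Xi,T)\ge m/2-|a|^2\eta$. Eliminating $m$ yields
\[
\frac{I_0}2\ge\frac{\epsilon\,(d-2|a|^2\eta)}{2(1+2\epsilon)}\ge\frac{\epsilon d}3-o(1)\eta .
\]
Since $\|\Delta\|^2/\nu\le d+o(1)(d+\eta)$, the lemma follows.

\section{Proof of Lemma \ref{lem:couple}}\label{app:couple}

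Put $s=(1+\gamma)/\Gamma=O(1/P)$, and define
\[
R=\frac{Y-\hat V}{\tau_0},\qquad S_0=\sqrt s\,R+\sqrt{1-s}\,N,\qquad S_k=\frac{\hat Z_k-\gamma u+N'}{\sqrt{1+\gamma}} .
\]
The chain rule gives
\begin{equation}\label{eq:chain}
L_0=D(S_0|T\,\|\,\std)+D\big(R|T,S_0\,\|\,\CN(\sqrt sS_0,(1-s)I)\big).
\end{equation}
In particular $\Wd^2(S_0|T,\std)\le L_0$ by (G1).

By \eqref{eq:Z}, $\sqrt{1+\gamma}\,S_k$ differs from $\delta_kA+\hat N_k+N'$ by $O(d+p)$ in mean square. Given $T$, the latter has the law of $(\delta_k/\sqrt\gamma)(\sqrt\gamma A+N_A)$ plus independent Gaussian noise of variance $(1+\gamma)(1-|\delta_k|^2/\gamma)\ge0$. So \eqref{eq:G} gives $\Wd^2(S_k|T,\std)=O(d+p+\eta)$.

We now build the coupling. Start from $(T,Z_k,S_k)$. Draw $S_0'$ given $(T,S_k)$ by an optimal coupling between the conditional laws of $S_k$ and $S_0$ given $T$. Then $\|S_0'-S_k\|^2=O(L_0+d+p+\eta)$. Draw $R'$ from the conditional law of $R$ given $T$ and $S_0=S_0'$, and set $Y_k=\hat V+\tau_0R'$. By construction, $(T,Y_k)$ has the law of $(T,Y)$.

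Averaging $\CN(\sqrt sS_k,(1-s)I)$ over $S_k$ given $(T,Z_k)$ yields
\[
\CN\big((\hat Z_k-\gamma u)/\sqrt\Gamma,\ (1-\gamma/\Gamma)I\big).
\]
This is the law of $(y-b_0u)/\tau_0$ under \eqref{eq:ref}. By joint convexity of the divergence, (G4) and \eqref{eq:chain},
\[
L_k\le D\big(R'|T,Z_k,S_k,S_0'\,\|\,\CN(\sqrt sS_k,(1-s)I)\big)\le\Big(\sqrt{L_0}+\sqrt{\tfrac s{1-s}}\,\|S_0'-S_k\|\Big)^2 .
\]
Since $s\to0$ and $L_0=O(d+\eta)$, the lemma follows.

\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}

We may assume $w\ne0$. Let $\Theta=d+p+L_0+L_1+L_2+D_1+D_2+J_1$. By Lemmas \ref{lem:L0} and \ref{lem:couple}, $L_0+L_1+L_2\le O(d+p)+o(1)\eta$. As $\eta$ is finite, it suffices to prove $\eta=O(\Theta)$. We write $\approx$ between random vectors whose laws are at squared Wasserstein distance $O(\Theta)$.

\emph{Step 1: each eavesdropper forces one Gaussian direction.} Let $k\in\{1,2\}$. Under $q_k$, with $\hat z=\bar b_kz/\tau_k^2$, the vector $(\Gamma y/b_0-\hat z)/(\Gamma-\gamma)$ equals $u$ plus noise of variance $1/(\Gamma-\gamma)$ that is independent of $(u,z)$. Given $z$ alone, it has mean $\hat z/(1+\gamma)$ and variance $\nu=1/(1+\gamma)+1/(\Gamma-\gamma)$. Apply (G1) to $L_k$ and to $D_k$, and use $\|U-u\|^2=d/b_0^2$ and \eqref{eq:Z}. This gives
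\begin{equation}\label{eq:approx}
\Big(U+\frac N{\sqrt{\Gamma-\gamma}},\ \gamma U+\delta_kA+\hat N_k\Big)\approx
\Big(\frac{\Gamma Y_k/b_0-\hat Z_k}{\Gamma-\gamma},\ \hat Z_k\Big)\approx
\Big(\frac{\hat Z_k}{1+\gamma}+\sqrt\nu N,\ \hat Z_k\Big).
\end{equation}

Apply the map $(x,z)\mapsto(x,\ \sqrt\gamma(z-\gamma x)/\delta_k)$, whose norm is bounded by property 3 of Lemma \ref{lem:generic}. The first pair becomes $(U,\sqrt\gamma A)$ plus independent Gaussian noise with covariance $O(1/P)$. Fix a constant $t>0$, add independent Gaussian noise to raise this covariance to $tI$, and rescale the coordinates. We obtain
\[
\xi=\Big(\frac{U+\sqrt tN'}{\sqrt{1+t}},\ \frac{\sqrt\gamma A+\sqrt tN''}{\sqrt{\gamma+t}}\Big)\in\C^{2\times n},
\]
whose law does not depend on $k$.

The same operations turn the last pair of \eqref{eq:approx} into $f_k\hat Z_k$ plus independent Gaussian noise with i.i.d.\ columns, where
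\[
f_k\ \text{ is parallel to }\ \Big(\sqrt{\tfrac{\gamma+t}{1+t}}\,\frac{\delta_k}{\sqrt\gamma},\ 1\Big)^T .
\]
If $U$ and $A$ were independent standard Gaussians and $\zeta_k=0$, the first and last pairs in \eqref{eq:approx} would have equal laws and $\xi$ would be standard. The noise covariance, which does not depend on the code, is therefore $I-\gamma(1+\gamma)f_kf_k^H$. Thus the law $\mu$ of $\xi$ is at squared distance $O(\Theta)$ from a law $\mu_k$ under which the component orthogonal to $f_k$ is standard Gaussian and independent of the component along $f_k$.

\emph{Step 2: two directions force a Gaussian law.} Let $\mathsf R_k$ be the Markov kernel that keeps the component along $f_k$ and replaces the orthogonal component by a fresh standard Gaussian. It fixes $\mu_k$ and $\std$, and does not increase $\Wd$. Hence
\[
\Wd(\mu,\mathsf R_2\mathsf R_1\mu)\le2\Wd(\mu,\mu_1)+2\Wd(\mu,\mu_2)=O(\sqrt\Theta).
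\]
Using the same fresh Gaussians for two inputs shows that $\mathsf R_2\mathsf R_1$ contracts $\Wd$ by the factor $c=|f_1^Hf_2|/(|f_1||f_2|)$. This factor is bounded away from one, because $|\delta_k|\le\sqrt\gamma$ and $|\delta_1-\delta_2|\ge\kappa\sqrt\gamma$. From $\Wd(\mu,\std)\le O(\sqrt\Theta)+c\,\Wd(\mu,\std)$ we get $\Wd^2(\mu,\std)=O(\Theta)$.

Given a constant $t'>0$, choose the constant $t$ so that $(1+\gamma^2)t\le t'$. By \eqref{eq:Z}, $\hat Z_1-\zeta_1+\sqrt{t'}N$ is then, in law, a bounded linear function of $\xi$ plus independent Gaussian noise. Therefore
\begin{equation}\label{eq:flat}
\Wd^2\big(\hat Z_1+\sqrt{t'}N,\ \CN(0,(\gamma+\gamma^2+t')I)\big)=O(\Theta).
\end{equation}

\emph{Step 3: from distance to divergence.} Put $t_1=|\delta_1|^2/\gamma-(\gamma-|\delta_1|^2)$, which lies in $[\kappa^2/2,1]$ for large $P$. Let $\tilde Z=\hat Z_1+\sqrt{t_1}N$ and $\Xi=(Y_1/b_0,\tilde Z)$, and extend $q_1$ by the same added noise. Under $q_1$, the law of $\Xi$ given $Z_1$ is Gaussian with mean $f\hat Z_1$ and column covariance $\Lambda$, where
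\[
f=\Big(\frac{1+1/\Gamma}{1+\gamma},\ 1\Big)^T,\qquad \Lambda=\mathrm{diag}\Big(\frac{(1+1/\Gamma)(1-\gamma/\Gamma)}{1+\gamma},\ t_1\Big).
\]
The true conditional law has divergence $D_1$ from it.

Choose a constant $t'>0$ with $\Lambda'=\Lambda-t'ff^H\succeq\Lambda/2$. The reference kernel then splits into two stages: first $S=\hat Z_1+\sqrt{t'}N'$, and then $\Xi\sim\CN(fS,\Lambda'\otimes I)$. Adjoin $S$ to the true model by drawing it from its reference conditional law given $(Z_1,\Xi)$. This leaves the divergence unchanged, so
\[
D_1=D\big(S|Z_1\,\|\,\CN(\hat Z_1,t'I)\big)+D\big(\Xi|S,Z_1\,\|\,\CN(fS,\Lambda'\otimes I)\big).
\]
By the first term, (G1) and \eqref{eq:flat}, we can generate from $S$ a vector $S'\sim\CN(0,(\gamma+\gamma^2+t')I)$ with $\|S-S'\|^2=O(\Theta)$. The average of $\CN(fS',\Lambda'\otimes I)$ is the reference law $q_\Xi$ of $\Xi$. By the second term, (G4) and joint convexity, $D(\Xi\|q_\Xi)=O(\Theta)$.

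\emph{Step 4: conditioning on $T$.} We now have
\[
D\big(\tilde Z|T,Y_1\,\|\,q_1(\cdot|Y_1)\big)=I(T;\tilde Z|Y_1)+D\big(\tilde Z|Y_1\,\|\,q_1(\cdot|Y_1)\big)\le J_1+D(\Xi\|q_\Xi)=O(\Theta).
\]
Under $q_1$, the chain $u-y-\tilde z$ is Markov. So adding $L_0$ to the left side gives the divergence of $(Y_1,\tilde Z)$ given $T$ from its reference law given $u$. Dropping $Y_1$ and applying (G1), we obtain
\[
\Wd^2\big(\tilde Z-\gamma u\,|\,T,\ \CN(0,(\gamma+t_1)I)\big)=O(\Theta).
\]
Multiply by the bounded factor $\sqrt\gamma/\delta_1$. By \eqref{eq:Z} and the choice of $t_1$, the vector becomes $\sqrt\gamma A$ plus independent standard Gaussian noise, up to a mean-square error $O(d+p)$. The reference variance becomes $1+\gamma$. Hence $\eta=O(\Theta)$, as required.

\end{document}
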